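# Hamilton theory on jet spaces without regularity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krupka proved that a Lagrangian of order $r$ satisfying Shadwick's regularity conditions has a global Lepage equivalent on $J^{2r-1}Y$ whose Hamilton extremals project onto extremals. For base dimension $n\ge2$ and $r\ge2$, we remove the regularity hypothesis and strengthen the conclusion to a bijection. Every Lagrangian has a global Lepage equivalent whose Hamilton extremals are exactly the prolongations of its extremals. Apart from four pairs $(n,r)$, this equivalent can be taken on $J^{2r-1}Y$, which is optimal. On $J^{2r}Y$ there are no exceptions, and a single correction term works for all Lagrangians.

## 1. Introduction

Let $\pi:Y\to X$ be a fibered manifold with $\dim X=n$ and fiber dimension $m\ge1$. Manifolds are Hausdorff and second countable. Forms and sections are smooth, and sections may be local.

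A Lagrangian of order $r$ is a horizontal $n$-form $\lambda$ on $J^rY$. An $n$-form $\rho$ on $J^sY$ is a *Lepage equivalent* of $\lambda$ if its horizontal part is $\lambda$ and the 1-contact part of $d\rho$ is horizontal over $Y$. That part is then the Euler–Lagrange form. A section $\delta$ of $J^sY\to X$ is a *Hamilton extremal* of $\rho$ if
$$\delta^*i_\xi d\rho=0\quad\text{for all vector fields $\xi$ on $J^sY$ vertical over $X$.}$$

A prolongation $j^s\gamma$ is a Hamilton extremal if and only if $\gamma$ is an extremal of $\lambda$. We call $\rho$ *strongly regular* if every Hamilton extremal is a prolongation. In that case $\gamma\mapsto j^s\gamma$ is a bijection from extremals to Hamilton extremals.

### Previous results

For $r=1$, the Poincaré–Cartan form is strongly regular when the Hessian of the Lagrangian is nondegenerate (Goldschmidt–Sternberg [2]).

For general $r$, Krupka [4, Theorems 3 and 7] globalized work of Shadwick [10]. He constructed a class of global Lepage equivalents $\Theta$ on $J^{2r-1}Y$, which we call *Poincaré–Cartan forms* (see §2). His main theorem assumes that $r$ matrices built from the top-order Hessian, including the Hessian itself, have maximal rank everywhere. It concludes that every Hamilton extremal of $\Theta$ projects onto an extremal $\gamma$. The proof also shows that its projection to $J^rY$ is $j^r\gamma$. See also Saunders–Crampin [9]. For $n,r\ge2$ this correspondence is not a bijection (§6).

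Dedecker [1] observed that terms of higher contact degree can regularize singular problems. Krupková and Smetanová [6] gave a rank criterion for 2-contact corrections in first order. They applied it to the local regularization of at most quadratic Lagrangians with $m\ge2$, and to the Dirac and Maxwell fields. Krupková [5] and Smetanová [11] obtained conditions for regularity and strong regularity, with examples, for first- and second-order problems. See the survey [8].

Other formalisms add independent momenta to the jet variables. There, either the solutions cover the extremals non-injectively [3, 12], or holonomy is imposed separately [7]. I know of no earlier result giving a strongly regular Lepage equivalent for an arbitrary Lagrangian, even locally.

### The new result

**Theorem.** *Let $\pi:Y\to X$ be any fibered manifold with $n\ge2$, and let $r\ge2$.*

**(A)** *Suppose $(n,r)\notin\{(2,2),(2,3),(2,4),(3,2)\}$. For every Lagrangian $\lambda$ of order $r$ and every Poincaré–Cartan form $\Theta$ of $\lambda$, there is a global 2-contact $n$-form $\mu$ on $J^{2r-1}Y$ such that $\Theta+\mu$ is a strongly regular Lepage equivalent of $\lambda$.*

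**(B)** *For all $n,r\ge2$ there is a single global 2-contact $n$-form $\mu$ on $J^{2r}Y$ with the following property. For every Lagrangian $\lambda$ of order $r$ and every Poincaré–Cartan form $\Theta$ of $\lambda$, the form $\Theta+\mu$ is a strongly regular Lepage equivalent of $\lambda$.*

**(C)** *Suppose $(n,r)\in\{(2,3),(2,4),(3,2)\}$. For every $\lambda$ and $\Theta$ there is a global 2-contact $n$-form $\mu$ on $J^{2r-1}Y$ such that every Hamilton extremal of $\Theta+\mu$ projects to $j^r\gamma$ for an extremal $\gamma$.*

No condition of any kind is imposed on $\lambda$. In particular, first-order Lagrangians are covered by regarding them as second-order ones. For $n\ge4$, part (A) applies to all $r\ge2$. By (A) and (C), Krupka's conclusion can be achieved on his jet space, with no regularity hypothesis, whenever $(n,r)\ne(2,2)$.

The form $\mu$ depends on choices. I do not know whether (A) holds for the four excluded pairs.

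The use of 2-contact corrections comes from [1, 6], and elimination by jet order comes from [4, 10]. Two ingredients are new. The first is a family of $2\times2$ minors that makes the whole Hamilton system triangular. The second is a gluing along walls so rough that no smooth section can remain in them on an open set.

## 2. The Hamilton equations

Throughout, $s\in\{2r-1,2r\}$. In a fibered chart, $J^sY$ has coordinates $x^i,y^\sigma_J$, where $J\in\mathbb N^n$ and $|J|\le s$. Let $1_i$ be the $i$-th unit multi-index and $d_i$ the total derivative. Put
$$\eta=dx^1\wedge\dots\wedge dx^n,\qquad \eta_i=i_{\partial_i}\eta,\qquad \eta_{ij}=i_{\partial_j}\eta_i,$$
$$\omega^\sigma_J=dy^\sigma_J-\sum_i y^\sigma_{J+1_i}dx^i\qquad(|J|<s).$$

By a *2-contact $n$-form* we mean one that is locally a combination of the forms $\omega_I^\nu\wedge\omega_J^\sigma\wedge\eta_{ij}$. Adding such a form changes neither the horizontal part of $\rho$ nor the 1-contact part of $d\rho$. It therefore preserves the property of being a Lepage equivalent of $\lambda$.

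### Defects

For a section $\delta$ we have $\delta^*\omega_J^\sigma=\sum_i z^\sigma_{J,i}dx^i$, where
$$z^\sigma_{J,i}=\partial_i y^\sigma_J-y^\sigma_{J+1_i}$$
and coordinates are evaluated along $\delta$. We call these functions *defects*, and write $z_k$ for the collection with $|J|=k-1$. The projection of $\delta$ to $J^kY$ is a prolongation exactly when $z_1=\dots=z_k=0$. Vanishing always means identical vanishing on the open set under consideration.

Let $S_k$ be the space of homogeneous real polynomials of degree $k$ in $t_1,\dots,t_n$. Its dimension is $N_k=\binom{n+k-1}{k}$. For $f=\sum f_Jt^J\in S_{k-1}$ and $u=\sum u_it_i\in S_1$, define $y_f^\sigma$, $\omega_f^\sigma$ and $\partial_u$ by linearity. Put
$$z^\sigma(f,u)=\sum f_Ju_i z^\sigma_{J,i}=\partial_u y^\sigma_f-y^\sigma_{uf}.$$
For $u,v\in S_1$ and $\deg f\le s-2$, equality of mixed partials gives
$$z^\sigma(uf,v)-z^\sigma(vf,u)=\partial_u z^\sigma(f,v)-\partial_v z^\sigma(f,u).\tag{1}$$
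Consequently, if $k\ge2$ and $z_{k-1}=0$, then at each point there are linear functionals $\zeta^\sigma$ on $S_k$ with
$$z^\sigma(f,u)=\zeta^\sigma(uf)\qquad(f\in S_{k-1},\ u\in S_1).\tag{2}$$

By Cartan's formula, Hamilton extremals are the critical points of $\int\delta^*\rho$ under compactly supported variations (compare [4, Theorem 4]). Write $\delta^*\rho=\widetilde L\,\eta$, where $\widetilde L$ is a first-order Lagrangian in the independent fields $y_K^\sigma$. Let $E_{\sigma,K}$ be its Euler–Lagrange expressions. We collect them by *level* $k$:
$$E_k=\Big(\sum_{|K|=k}E_{\sigma,K}\,t^K\Big)_{\sigma=1}^m\in S_k^m.$$
The Hamilton equations are $E_0=\dots=E_s=0$.

### Poincaré–Cartan forms

A *Poincaré–Cartan form* of $\lambda=L\eta$ is a Lepage equivalent on $J^{2r-1}Y$ that in every fibered chart has the form
$$\Theta=L\eta+\sum_{|J|\le r-1}p_\sigma^{J,i}\,\omega^\sigma_J\wedge\eta_i,\qquad p_\sigma^{J,i}\text{ of jet order at most }2r-1-|J|.$$
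Every Lagrangian of order $r$ has a global one: the forms of [4, Theorem 3] are of this kind, by formulas (3.6), (3.7) and (3.10) there. We pull $\Theta$ back to $J^sY$ and set $p^{J,i}_\sigma=0$ for $|J|\ge r$. The Lepage condition reads
$$\frac{\partial L}{\partial y_K^\sigma}=\sum_i d_ip_\sigma^{K,i}+\sum_{J+1_i=K}p_\sigma^{J,i}\qquad(|K|\ge1).\tag{3}$$

Define
$$H^i_\nu=\Big(\sum_{|K|=s}\frac{\partial p_\nu^{0,i}}{\partial y_K^\sigma}\,t^K\Big)_{\sigma=1}^m\in S_s^m.$$
If $s=2r$, then $H=0$.

**Lemma 1.** *The functions $H^i_\nu$ have jet order at most $s-1$. The contribution $R_k$ of $\Theta$ to $E_k$, for $k\ge1$, has the following properties.*

1. *$R_k=0$ if $z_j=0$ for all $j\le2r-k$.*
2. *$R_s=\sum_{\nu,i}z^\nu_{0,i}H^i_\nu$.*
3. *Suppose $z_1=\dots=z_{s-1}=0$, and let $\zeta=(\zeta^\sigma)$ be the functional on $S_s^m$ given by (2). Then the $(\nu,1_i)$ component of $R_1$ is $\zeta(H^i_\nu)$.*

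*Proof.* Since $s>r$, differentiating (3) for the multi-index $1_i$ gives
$$\frac{\partial p_\nu^{0,i}}{\partial y^\sigma_K}=-\sum_{J+1_j=K}\frac{\partial p_\nu^{1_i,j}}{\partial y_J^\sigma}\qquad(|K|=s).\tag{4}$$
The right side has order at most $2r-2\le s-1$.

We have $\delta^*\Theta=(L+\sum p_\nu^{J,j}z^\nu_{J,j})\eta$. For a function $g$ of order less than $s$,
$$\partial_j(g\circ\delta)=(d_jg)\circ\delta+\sum_{\nu,J}\frac{\partial g}{\partial y^\nu_J}z^\nu_{J,j}.$$
Using this and (3), the Euler–Lagrange expression for $y_K^\sigma$, $|K|\ge1$, becomes
$$\sum_{\nu,J,j}\Big(\frac{\partial p_\nu^{J,j}}{\partial y_K^\sigma}-\frac{\partial p_\sigma^{K,j}}{\partial y_J^\nu}\Big)z^\nu_{J,j}.$$
The bracket vanishes unless $|J|+|K|\le2r-1$. This proves the first assertion. For $|K|=s$ we have $p^{K,j}_\sigma=0$, and only $J=0$ can contribute, which proves the second. In the third, only $|J|=s-1\ge r$ contributes. Then $p^{J,j}_\nu=0$, and (4) gives the result. ∎

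## 3. The local correction

### Segments

A *segment* of length $c\ge2$ on level $k$, where $2\le k\le s$, is a datum $U=(f;u,v)$ with $f\in S_{k-c+1}$ and $u,v\in S_1$. Its *polynomials* are
$$U_a=fu^{c-1-a}v^a\in S_k\qquad(0\le a\le c-1).$$
Put $f_a=fu^{c-2-a}v^a$ for $0\le a\le c-2$. Then $uf_a=U_a$ and $vf_a=U_{a+1}$.

Given a section $\delta$, the defects of $U$ are the functions $z^\sigma(f_a,u)$ and $z^\sigma(f_a,v)$. We call $U$ *null* if they all vanish. We call $U$ *symmetric* if
$$z^\sigma(f_a,v)=z^\sigma(f_{a+1},u)\qquad(0\le a\le c-3,\ \text{all }\sigma).$$
The *base* of a length-3 segment $(f;u,v)$ on level $k\ge3$ is the length-2 segment $(f;u,v)$ on level $k-1$. From the definition and (1) we obtain:

> **(S)** A segment on level $k$ is symmetric if it has length 2, or if $z_{k-1}=0$, or if it has length 3 and its base is null.

### Blocks and plans

Each segment $U=(f;u,v)$ will have a *partner* $U'=(g;u,v)$ of the same length and with the same $u,v$, and $U''=U$. Segments come in *blocks* of four types.

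- $\mathsf P(k,l)$, where $k+l\ge2r+1$: two partners of length 2 on levels $k$ and $l$. We allow $k=l$.
- $\mathsf T(k,l)$, where $k<l$ and $k+l\in\{2r+1,2r+2\}$: two partners of length 3 on levels $k$ and $l$.
- $\mathsf C_c$: one segment of length $c$ on level $r+1$ that is its own partner. Here $c=3$; if $n=2$ and $r\ge3$ we also allow $c=5$.
- $\mathsf D(l)$, where $l\ge r+2$: a length-3 segment on level $l$ that is its own partner, its base on level $l-1$, and a partner of that base on level $l$.

In every case,
$$\operatorname{level}(U)+\operatorname{level}(U')\ge2r+1.\tag{5}$$

A *plan* is a finite list of block types, with repetitions allowed. A *realization* of a plan is a choice of the parameters $f,g,u,v$, made separately for each block.

The *load* of a block on a level is the total length of its segments on that level. The *capacity* of level $k$ is $\bar N_k=N_k$ for $k<s$, and $\bar N_s=N_s-n$. A plan is *admissible* if on every level $2\le k\le s$:

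- **(P1)** the loads sum to at most $\bar N_k$;
- **(P2)** the loads greater than 2 sum to at most $\bar N_k-(n-2)$.

A level is *full* if equality holds in (P1).

### The form attached to a realization

For partners $U=(f;u,v)$ and $U'=(g;u,v)$ of length $c$, set
$$\mu(U,U')=\sum_\sigma\sum_{a=0}^{c-2}(-1)^a\,\omega^\sigma_{f_a}\wedge\omega^\sigma_{g_{c-2-a}}\wedge i_{\partial_v}i_{\partial_u}\eta .$$
Then $\mu(U',U)=(-1)^{c-1}\mu(U,U')$. Let $\mu_{\rm loc}$ be the sum of one such form for each pair of distinct partners, together with $\frac12\mu(U,U)$ for each segment that is its own partner. The latter segments have odd length.

**Lemma 2.** *Let $\chi$ be a function on $Y$. For $1\le k\le s$, the contribution of $\chi\mu_{\rm loc}$ to $E_k$ has the form*
$$\chi\sum_{U\text{ on level }k}\pm\Pi_U+\Delta_k,$$
*with the following properties.*

1. *Each component of $\Pi_U$ is a linear combination of the polynomials of $U$. If all the coefficients vanish and $U'$ is symmetric, then $U'$ is null.*
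2. *$\Delta_k=0$ if the partners of all segments on level $k+1$ are null. In particular, $\Delta_s=0$.*

*Proof.* The coefficient of $\eta$ in $\delta^*\mu(U,U')$ is
$$\sum_{\sigma,a}(-1)^a\big[z^\sigma(f_a,u)\,z^\sigma(g_{c-2-a},v)-z^\sigma(f_a,v)\,z^\sigma(g_{c-2-a},u)\big].$$
Consider a product $q\,z^\sigma(h,w)$ with $h\in S_{k-1}$ and $w\in S_1$. Varying the factor $z^\sigma(h,w)=\partial_wy^\sigma_h-y^\sigma_{wh}$ contributes $-q\,wh$ to level $k$ and $-(\partial_wq)\,h$ to level $k-1$. Varying $\chi$ contributes only to level 0.

For a defect of $U$, the cofactor $q$ is $\pm\chi$ times a defect of $U'$. Collecting the differentiated terms in $\Delta_k$ proves the second assertion. The other terms give
$$\Pi_U^\sigma=\sum_{a=0}^{c-2}(-1)^a\big[z^\sigma(g_{c-2-a},v)\,U_a-z^\sigma(g_{c-2-a},u)\,U_{a+1}\big].$$
If $U'$ is symmetric, we may write $z^\sigma(g_b,u)=\alpha_b$ and $z^\sigma(g_b,v)=\alpha_{b+1}$. The coefficient of $U_a$ is then $(-1)^a\alpha_{c-1-a}$ for $a\in\{0,c-1\}$, and twice that for the other $a$. This proves the first assertion. ∎

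### Existence of plans

**Lemma 3.** *In cases (A) and (B) of the Theorem, with $s=2r-1$ and $s=2r$ respectively, there is an admissible plan with all levels full. In case (C), with $s=2r-1$, there is an admissible plan in which levels $2,\dots,r$ are full and each pair of partners has a member on a level at most $r$.*

*Proof.* The *basic plan* fills each level $2\le k\le r$ with blocks $\mathsf P(k,s+2-k)$, together with one block $\mathsf T(k,s+2-k)$ if $N_k$ is odd.

This settles (C). For $(n,r)=(2,3),(2,4),(3,2)$, the load on level $s$ is $3,3,6$ and the capacity is $4,6,7$, respectively. On the other levels (P1) holds because $N_k$ increases with $k$. For $n=2$, (P2) follows from (P1). For $(3,2)$ all nonzero loads equal 2.

For (A) and (B), write $c_l$ for the unused capacity of level $l$. We use two completion rules, each assuming that levels $2,\dots,r$ are full.

*Rule 1. If the $c_l$, $l>r$, are even and nonnegative and their sum is divisible by 4, then all levels can be filled.*

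To see this, split the unused capacities into portions of size 2 and join these arbitrarily in pairs by $\mathsf P$-blocks.

*Rule 2. If $c_{r+1}\ge11$ and $c_l\ge6$ for $r+2\le l\le s$, then all levels can be filled.*

Add $\mathsf D(l)$ for each $l\ge r+2$ with $c_l$ odd. This block has load 5 on level $l$ and load 2 on level $l-1$. Afterwards the $c_l$ with $l\ge r+2$ are even and nonnegative, and $c_{r+1}\ge9$. Add at most three blocks $\mathsf C_3$ to make $\sum c_l$ divisible by 4. Then $c_{r+1}$ is also even, and Rule 1 applies.

**Case $n\ge3$.** Put $h=\lceil(n-2)/2\rceil$. A full level satisfies (P2) if at least $h$ blocks have load exactly 2 on it.

In the basic plan, each level $k\le r$ has at least $(N_k-3)/2$ blocks of type $\mathsf P$, and hence at least $2h$. For $n=3$ this follows from $N_k\ge6$. For $n\ge4$ it follows from $(N_2-3)/2\ge n-1$. Modify the basic plan as follows.

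- If $s=2r$, replace $h$ blocks $\mathsf P(r,r+2)$ by $\mathsf P(r,r+1)$.
- If $s=2r-1$ and $n=3$, replace three blocks $\mathsf P(r,r+1)$ by $\mathsf P(r,r+2)$. Here $r\ge3$, so at least four were present.

Every level now carries at least $h$ loads equal to 2. It remains to fill the levels.

Put $e_k=N_k-N_{k-1}=\binom{n+k-2}{k}$. These numbers increase with $k$, and satisfy $e_k\ge k+1$ and $e_3\ge n+1$.

Suppose $s=2r$. For $l\ge r+2$,
$$c_l\ge N_l-N_{l-2}-n\ge e_4+e_3-n\ge6.$$
Also $c_{r+1}=N_{r+1}-2h\ge13$ unless $(n,r)=(3,2)$, so Rule 2 applies outside that case. For $(3,2)$ we have $c_3=c_4=8$, and Rule 1 applies.

Suppose $s=2r-1$ and $r\ge3$. For $l\ge r+2$, before the modification,
$$c_l\ge N_l-N_{l-3}-n\ge e_5+e_4+e_3-n\ge12,$$
so $c_l\ge6$ after it. If $n\ge4$, then $c_{r+1}=e_{r+1}\ge15$. If $n=3$, then $c_{r+1}=r+8\ge11$. Rule 2 applies.

Suppose $s=3$ and $r=2$, so that $n\ge4$. Then $c_3=\binom{n+1}{3}-n$. For $n\ge5$ this is at least 15, and Rule 2 applies. For $n=4$ it is 6, and we add two blocks $\mathsf C_3$.

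**Case $n=2$, $s=2r$.** For $n=2$, (P2) follows from (P1), and $N_k=k+1$. The basic plan leaves
$$c_{r+1}=r+2,\qquad c_l=2(l-r-1)\quad(r+2\le l<s),\qquad c_s=2r-4.$$
The sum is $r^2$. If $r$ is odd, add one block $\mathsf C_5$. Rule 1 then applies for either parity of $r$.

**Case $n=2$, $s=2r-1$, $r\ge5$.** Instead of the basic plan, take $\mathsf T(2,s)$, $\mathsf D(s)$, and $\mathsf T(k,2r+2-k)$ for each even $k$ with $4\le k\le r$. If $r$ is odd, add one $\mathsf C_3$. For $3\le k\le r-1$, fill the rest of level $k$ with blocks $\mathsf P(k,2r+1-k)$. The unused capacities are:

| Level | Unused capacity |
|---|---|
| $s$ and $s-1$ | $2r-10$ each |
| $2r+1-k$, with $k$ even, $4\le k<r$ | $2(r+2-k)$ |
| $2r+1-k$, with $k$ odd, $5\le k<r$ | $2(r-1-k)$ |
| $r+1$ | $r+2$ for even $r$; $r-1$ for odd $r$ |
| $r$ | $r-2$ for even $r$; $r+1$ for odd $r$ |

All are even and nonnegative. We have
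$$\sum_{l>r}\bar N_l-\sum_{k=2}^rN_k=r^2-2r-1.$$
The $\mathsf P$- and $\mathsf T$-blocks put equal loads on the two ranges of levels in this difference. So $\sum_{l>r}c_l-c_r$ equals $r^2-2r-8$ for even $r$, and $r^2-2r-11$ for odd $r$. In both cases it is a nonnegative multiple of 4. Fill level $r$ with blocks $\mathsf P(r,l)$, $l>r$, wherever there is room, and apply Rule 1. ∎

### Independent realizations

The next proof uses degeneration to a Borel-fixed subspace, the standard device from the theory of generic initial ideals. We need Borel's fixed point theorem: a connected solvable complex linear algebraic group acting on a nonempty projective variety has a fixed point.

**Lemma 4.** *Let a block have load $c>0$ on level $k$, and let $Z\subset S_k$ be a subspace of codimension $q$. Assume $q\ge2$ if $c=2$, and $q\ge c+n-2$ if $c>2$. Then the parameters of the block can be chosen so that its $c$ polynomials on level $k$ are linearly independent modulo $Z$.*

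*Proof.* Independence is the nonvanishing of some minor, which is a real polynomial in the parameters. We may therefore work over $\mathbb C$.

The subspaces of codimension $q$ for which no choice works form a Zariski-closed, $GL_n$-invariant subset of a Grassmannian. Suppose it is nonempty. Then it contains a subspace $Z$ fixed by the triangular group. Such a subspace is spanned by monomials and is stable under $t_j\,\partial/\partial t_i$ for $i<j$.

Let $\mathcal M$ be the set of the $q$ monomials outside $Z$. It is closed under replacing a factor $t_j$ by $t_i$ with $i<j$. We reach a contradiction by choosing the $c$ polynomials as distinct elements of $\mathcal M$, with $u=t_1$ and $v=t_2$.

If $c=2$, then $q\ge2$ gives $t_1^k,\ t_1^{k-1}t_2\in\mathcal M$, which suffices. Let $c>2$.

Suppose first that $n\ge3$ and $t_1^{k-2}t_2t_3\in\mathcal M$. Then $\mathcal M$ contains the disjoint sets
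$$t_1^{k-2}\{t_1^2,\ t_1t_2,\ t_2^2\},\qquad t_1^{k-2}t_3\{t_1,\ t_2\}.$$
They accommodate each possible list of lengths, namely $(3)$, $(2,2)$ and $(3,2)$.

Otherwise, the only elements of $\mathcal M$ that can involve $t_3,\dots,t_n$ are the $n-2$ monomials $t_1^{k-1}t_j$ with $j\ge3$. So at least $c$ elements involve only $t_1,t_2$. Hence $t_1^{k-a}t_2^a\in\mathcal M$ for $0\le a<c$. Cut this list into consecutive segments of the required lengths. ∎

**Lemma 5.** *Let $B\subset S_s$ be a subspace of dimension $n$. Every admissible plan has a realization whose polynomials are linearly independent on each level $k<s$, and linearly independent modulo $B$ on level $s$.*

*Proof.* Each level imposes a Zariski-open condition on the real vector space of all parameters. It therefore suffices to satisfy each condition separately.

Fix a level $k$. Start with $Z=0$, or with $Z=B$ if $k=s$. Choose the blocks meeting this level one at a time, each time enlarging $Z$ by the polynomials just chosen. Take the blocks of load greater than 2 first. For these, (P2) provides the codimension required by Lemma 4. For the remaining blocks, (P1) provides it. ∎

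## 4. The global correction

Fix a plan from Lemma 3. In every case of the Theorem, either $n=2$ and $s\ge4$, or $n\ge3$ and $s\ge3$. Hence
$$N_s>2n.\tag{6}$$

### A term coupling levels 1 and $s$

Identify $t_i$ with $\partial/\partial x^i$, so that $S_k$ is a fiber of the symmetric power $S^kTX$. A section $A$ of
$$\Lambda^2TX\otimes S^{s-1}TX\otimes\Lambda^nT^*X$$
has local components $A^{ij}(x)=-A^{ji}(x)\in S_{s-1}$. Contraction followed by multiplication defines a bundle map $b_A:T^*X\to S^sTX\otimes\Lambda^nT^*X$. Locally,
$$b_A(dx^i)=b^i\otimes\eta,\qquad b^i=\sum_jt_jA^{ij}.$$

**Lemma 6.** *There is a global section $A$ for which $b_A$ is everywhere injective.*

*Proof.* Fix a nonzero covector $\alpha$, and choose coordinates with $\alpha=dx^1$. The linear map $A\mapsto b_A(\alpha)$ has image $\sum_{j\ge2}t_jS_{s-1}$, of dimension $N_s-1$.

Choose finitely many global sections $A_1,\dots,A_Q$ spanning every fiber. The set
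$$\Big\{([\alpha],c)\in\mathbb P(T^*X)\times\mathbb R^Q:\ \sum_a c_a\,b_{A_a}(\alpha)=0\Big\}$$
is a vector bundle of rank $Q-N_s+1$ over a manifold of dimension $2n-1$. Its dimension is $Q+2n-N_s$, which is less than $Q$ by (6). So its projection to $\mathbb R^Q$ has measure zero. Take $A=\sum c_aA_a$ with $c$ outside this projection. ∎

Fix such an $A$. In each fibered chart consider the form
$$\tfrac12\sum_{\sigma,i,j}\omega_0^\sigma\wedge\omega^\sigma_{A^{ij}}\wedge\eta_{ij}.$$
Glue these forms by a partition of unity on $Y$. This gives a global 2-contact form $\beta$ on $J^sY$.

Under a change of fibered chart, for a fixed $f\in S^kTX$,
$$\bar\omega_f^\sigma=\sum_\nu\frac{\partial\bar y^\sigma}{\partial y^\nu}\,\omega_f^\nu+\big(\text{terms in }\omega_I^\nu,\ |I|<k,\text{ with coefficients of order}\le k\big).$$
Hence, in any fibered chart,
$$\delta^*\beta=\sum_{\nu,i}z^\nu_{0,i}\Lambda^i_\nu\,\eta,\qquad \Lambda^i_\nu=\sum_{\sigma,j}G_{\nu\sigma}\,z^\sigma(A^{ij},t_j)+\cdots.\tag{7}$$
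The dots denote a linear combination of $z_1,\dots,z_{s-1}$ with coefficients of order at most $s-1$. The matrix $G(x,y)$ is a convex combination of the matrices $(\partial\bar y/\partial y)^{T}(\partial\bar y/\partial y)$, so it is positive definite.

### Choice of charts

At each point of $Y$, choose a fibered chart and apply Lemma 5 with $B=\operatorname{span}(b^1,\dots,b^n)$ at that point. Keep the resulting parameters constant in the chart. Independence modulo $B$ persists nearby.

We thus obtain a countable, locally finite cover of $Y$ by relatively compact fibered charts $V_a$, each with a realization of the plan. Let $\mu_a$ be the corresponding form $\mu_{\rm loc}$, and let $Z_a\subset S_s$ be the span of its polynomials on level $s$. Throughout $V_a$, the vectors $b^1,\dots,b^n$ are independent modulo $Z_a$. If level $s$ is full, then $\dim Z_a=N_s-n$.

**Lemma 7.** *There are pairwise disjoint open sets $W_a$, with $\overline{W_a}$ a compact subset of $V_a$, such that for every smooth local section $\gamma$ the set $\gamma^{-1}(\bigcup_aW_a)$ is dense in the domain of $\gamma$.*

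*Proof.* Choose smooth functions $\theta_a:Y\to[0,1]$, compactly supported in $V_a$, such that the sets $\{\theta_a=1\}$ cover $Y$. Let $w:\mathbb R\to[\frac13,\frac23]$ be continuous and nowhere differentiable. Let $x_a^1$ be the first base coordinate on $V_a$, and put
$$O_a=\{y\in V_a:\theta_a(y)>w(x_a^1(y))\},\qquad W_a=O_a\setminus\bigcup_{b<a}\overline{O_b}.$$
The $O_a$ are open and cover $Y$, and $\overline{O_a}\subset\operatorname{supp}\theta_a$. The $W_a$ are open and disjoint. A point outside all the boundaries $\partial O_b$ lies in $W_a$, where $a$ is the least index such that $O_a$ contains it.

On $\partial O_a$ we have $\theta_a=w(x^1_a)$. If $\gamma$ mapped a nonempty open set into $\partial O_a$, then $w(x_a^1)=\theta_a\circ\gamma$ would be smooth there, which is impossible. So each closed set $\gamma^{-1}(\partial O_a)$ has empty interior. Baire's theorem finishes the proof. ∎

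Choose smooth functions $\chi_a\ge0$ on $Y$ that are positive exactly on $W_a$.

### Scaling

For a function $F$ on $J^{s-1}Y$, define in the chart $V_a$
$$M^i_\nu=H^i_\nu-F\cdot(G_{\nu\sigma}b^i)_{\sigma=1}^m\in S_s^m.$$
We choose $F$ so that, for every $a$,
$$\text{the $mn$ vectors $M^i_\nu$ are independent modulo $Z_a^m$ at all points over $\overline{W_a}$.}\tag{8}$$

The vectors $(G_{\nu\sigma}b^i)_\sigma$ have this property, because $G$ is invertible. If $s=2r$, then $H=0$, and we take $F=1$.

If $s=2r-1$, then $H$ is a function on $J^{s-1}Y$ over each chart, by Lemma 1. A compact subset of $J^{s-1}Y$ meets the preimages of only finitely many $\overline{W_a}$. So on such a subset, (8) holds whenever the value of $F$ is at least some constant. Combining these local constants by a partition of unity on $J^{s-1}Y$ gives a smooth $F$ satisfying (8).

Finally, define
$$\mu=F\beta+\sum_a\chi_a\mu_a,\qquad \rho=\Theta+\mu.$$
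Each $\chi_a\mu_a$ extends smoothly by zero, and the sum is locally finite. So $\mu$ is a global 2-contact form, and $\rho$ is a Lepage equivalent of $\lambda$. When $s=2r$, no choice involved $\lambda$ or $\Theta$.

## 5. Proof of the Theorem

Let $\delta$ be a Hamilton extremal of $\rho$, and let $\gamma$ be its projection to $Y$. The conclusions to be proved are identities between continuous maps. By Lemma 7, it suffices to prove them on each open set $\gamma^{-1}(W_a)$. Over $W_a$ we have
$$\rho=\Theta+F\beta+\chi_a\mu_a,\qquad\chi_a>0.$$

**Step 1: $z_1=0$.** By (7), the contribution of $F\beta$ to $E_s$ is
$$-F\sum_{\nu,i} z^\nu_{0,i}\,(G_{\nu\sigma}b^i)_\sigma.$$
Here we use that $F$, the coefficients in (7), and $z_1,\dots,z_{s-1}$ do not involve the coordinates of order $s$. Lemmas 1 and 2 now give
$$0=E_s\equiv\sum_{\nu,i}z^\nu_{0,i}M^i_\nu\pmod{Z_a^m}.$$
By (8), $z_1=0$.

Since $z_1$ vanishes identically, (7) shows that $F\beta$ contributes nothing to $E_l$ for $l\ge2$. It contributes $-F\Lambda^i_\nu$ to $E_{\nu,1_i}$.

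**Step 2: descending induction.** Consider the following statement $(I_l)$:

> (i) The partner of every segment of level at least $l$ is null.
>
> (ii) $z_j=0$ for $1\le j\le\min(2r+1-l,\ s-1)$.

Since $2r-s\le1$, Step 1 gives $(I_{s+1})$. We show that $(I_{l+1})$ implies $(I_l)$. This is done for $2\le l\le s$ in cases (A) and (B), and for $r+1\le l\le s$ in case (C).

Put $k=2r+1-l$. Then $1\le k\le s$, and $k\le r$ in case (C). By $(I_{l+1})$ we have $z_j=0$ for $j\le k-1=2r-l$. So $R_l=0$ by Lemma 1. Also $\Delta_l=0$, by part (i) of $(I_{l+1})$ and Lemma 2. The equation $E_l=0$ therefore becomes
$$\sum_{U\text{ on level }l}\pm\Pi_U=0.$$
The polynomials on level $l$ are independent, so Lemma 2 yields:

> $(*)$ Every symmetric segment whose partner is on level $l$ is null.

We first prove (ii). There is something new to prove only when $2\le k\le s-1$. Since $z_{k-1}=0$, every segment on level $k$ is symmetric by (S). By (5), its partner has level at least $l$. So the segment is null, by $(*)$ or by $(I_{l+1})$. The functionals $\zeta^\sigma$ of (2) therefore vanish on all polynomials on level $k$. These form a basis of $S_k$, because level $k$ is full. Hence $z_k=0$.

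To prove (i), let $U$ be a segment whose partner is on level $l$. By $(*)$, it suffices to show that $U$ is symmetric. We apply (S) in each of the three possible cases.

- If $U$ has length 2, it is symmetric.
- Suppose $U$ belongs to a block $\mathsf T$ or $\mathsf C$, and has level $j$. Then $j+l\le2r+2$, so $j-1\le\min(k,s-1)$. By (ii), $z_{j-1}=0$. Thus $U$ is symmetric.
- Suppose $U$ is the length-3 segment of $\mathsf D(l)$. Its base has length 2 and a partner on level $l$, so the base is null by $(*)$. Thus $U$ is symmetric.

This completes the induction.

**Step 3: parts (A) and (B).** By $(I_2)$, all segments are null and $z_1=\dots=z_{s-1}=0$. By (2), $z_s$ is given by a functional $\zeta$ on $S_s^m$. It vanishes on $Z_a^m$, because the segments on level $s$ are null.

There are no segments on level 1, and $\Delta_1=0$. So Lemma 1 and (7) give
$$0=E_{\nu,1_i}=\zeta(H^i_\nu)-F\sum_\sigma G_{\nu\sigma}\,\zeta^\sigma(b^i)=\zeta(M^i_\nu).$$
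Level $s$ is full, so by (8) the vectors $M^i_\nu$ together with $Z_a^m$ span $S_s^m$. Hence $\zeta=0$.

All defects vanish, so $\delta=j^s\gamma$. Thus $\rho$ is strongly regular. This proves (A) and (B).

**Step 4: part (C).** By $(I_{r+1})$ we have $z_1=\dots=z_r=0$, so $\delta$ projects to $j^r\gamma$.

Take functions $\varphi^\sigma$ with compact support in $\gamma^{-1}(W_a)$. For small $\varepsilon$, define $\delta_\varepsilon$ by
$$y_J^\sigma\longmapsto y_J^\sigma+\varepsilon\,\partial^J\varphi^\sigma\qquad(|J|\le s),$$
and let $\gamma_\varepsilon$ be its projection to $Y$. This variation changes no defect.

By (7) and the last assertion of Lemma 3, every term of $\widetilde L-L$ contains a factor from $z_1,\dots,z_r$. Therefore
$$\delta_\varepsilon^*\rho=(j^r\gamma_\varepsilon)^*\lambda.$$
Since $\delta$ is critical for $\int\delta^*\rho$ and $\varphi$ is arbitrary, $\gamma$ satisfies the Euler–Lagrange equations. This proves (C). ∎

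## 6. An example, and sharpness

**An explicit universal form.** Let $Y=\mathbb R^2\times\mathbb R^m$, $r=2$ and $s=4$. Write subscripts as lists of differentiations, and put
$$\mu=\sum_\sigma\big(\omega^\sigma\wedge\omega^\sigma_{222}+\omega_1^\sigma\wedge\omega^\sigma_{112}-\omega_2^\sigma\wedge\omega^\sigma_{111}+\omega^\sigma_{11}\wedge\omega^\sigma_{22}\big).$$
This is our construction in a single chart, with $\chi=F=1$, $A^{12}=t_2^3$, $u=t_1$ and $v=t_2$. The blocks are $\mathsf T(2,4)$ with $(f,g)=(1,t_1^2)$, and $\mathsf P(3,3)$ with $(f,g)=(t_1^2,t_2^2)$. The required independence holds because the polynomials on each level, together with $b^1=t_2^4$ and $-b^2=t_1t_2^3$, are distinct monomials.

Hence $\Theta+\mu$ is strongly regular for every second-order Lagrangian on $Y$, including $\lambda=0$.

**The order in (A) is optimal.** If $\rho$ is a Lepage equivalent on $J^sY$, then the Euler–Lagrange form is defined on $J^{s+1}Y$. So $s\ge2r-1$ whenever the Euler–Lagrange expressions have order exactly $2r$.

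**A correction is needed to remove the hypothesis.** Take $Y=\mathbb R^n\times\mathbb R$ and $L=(y_{r1_1})^3$. A Poincaré–Cartan form is given by
$$p^{(j-1)1_1,\,1}=(-d_1)^{r-j}\big(3y_{r1_1}^2\big)\qquad(1\le j\le r),$$
with all other $p^{J,i}$ equal to zero. All coefficients of $\Theta$ vanish to second order on the set $\{y_J=0\text{ for }|J|\ge r\}$. Every section with values in this set is therefore a Hamilton extremal. Its projection to $Y$ is arbitrary. For example, it may be $y=(x^1)^{2r}$, which is not an extremal.

**A correction is needed for a bijection, even for regular Lagrangians.** Let $n,r\ge2$ and $s=2r-1$. Let $\Theta$ be any Poincaré–Cartan form, and let $\gamma$ be any extremal.

Along $j^{s-1}\gamma$, the $mn$ vectors $H^i_\nu$ have constant rank on some nonempty open set. Since $mN_s>mn$, there is a nonzero, compactly supported smooth family $\zeta$ of functionals on $S_s^m$ annihilating them. Subtract $\zeta^\sigma(t^K)$ from each coordinate $y^\sigma_K$ of $j^s\gamma$ with $|K|=s$.

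The resulting section is not a prolongation. By Lemma 1, it satisfies $E_k=0$ for all $k\ge1$. The functions $p^{0,i}_\nu$ are affine in the top-order coordinates, with linear part $H^i_\nu$, so their values are unchanged. Hence $E_0=0$ as well. Thus a Poincaré–Cartan form is never strongly regular when $n,r\ge2$ and an extremal exists.

**The assumption $n\ge2$ is necessary.** For $n=1$, a Lepage equivalent of $\lambda=0$ is a contact 1-form. Descending induction in (3) shows that it is zero. Every section of $J^sY$ is then a Hamilton extremal.
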